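\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\ew}{\varnothing}
\newcommand{\pt}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{The complexity of classifying fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that homeomorphism of endpoint-homogeneous fans is a complete orbit equivalence relation, so that these fans are exactly as hard to classify as arbitrary compact metric spaces. We prove the same for smooth fans. Fans that are both smooth and endpoint-homogeneous cannot be classified by countable structures, even if they are required to be $\frac18$-homogeneous and to have one fixed value of the invariant $EPG(F)$ of Brian and Gril Rogina. The main tool is a map from the endpoints of the Lelek fan onto any given complete separable metric space, along which all isometries lift to homeomorphisms of the fan.
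\end{abstract}

\maketitle

%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%

A \emph{fan} is a dendroid with a single ramification point. It is \emph{smooth} if it embeds in the cone over the Cantor set, and \emph{endpoint-homogeneous} if its homeomorphism group acts transitively on its endpoints.

Conditions of this kind have led to several classification theorems. The Lelek fan is the only smooth fan with a dense set of endpoints \cite{BO,Ch}. Acosta, Hoehn, and Pacheco Ju\'arez \cite{AHJ} listed the smooth fans whose homeomorphism group has three orbits, and showed that none has four. Brian and Gril Rogina \cite{BG} began the classification of all endpoint-homogeneous smooth fans. Their invariant $EPG(F)\sub[0,1]$ records where the endpoints of $F$ accumulate on a blade. They determined its possible values, and conjectured that it determines $F$ whenever it is nonempty.

In this paper we ask what kinds of invariants could classify such fans. The standard framework for this question is Borel reducibility, recalled in Section 2. Call a class of compact metric spaces \emph{complete} if the orbit equivalence relation of every Borel action of a Polish group is Borel reducible to homeomorphism on that class. A complete class is exactly as hard to classify as the class of all compact metric spaces. We prove the following.

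\begin{enumerate}
\item The class of endpoint-homogeneous fans is complete. This remains true for those with a dense set of endpoints (Theorem~\ref{thm:EH}).
\item The class of smooth fans is complete. This remains true for those with $EPG(F)=[0,\frac12]\cup\{1\}$ (Theorem~\ref{thm:smooth}).
\item There is a closed $X\sub[0,1]$ such that the endpoint-homogeneous, $\frac18$-homogeneous smooth fans with $EPG(F)=X$ are not classifiable by countable structures (Theorem~\ref{thm:eight}).
\end{enumerate}

Statement (3) shows that the conjecture of \cite{BG} fails, and that it cannot be repaired by adding further invariants of the same sort. Indeed, sequences of closed subsets of $[0,1]$, each taken up to increasing homeomorphism, are classifiable by countable structures. The fans used for (2) are not endpoint-homogeneous, so they also answer \cite[Problem 7.7]{BG} negatively. We do not determine whether the fans that are both smooth and endpoint-homogeneous form a complete class.

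Statements (1) and (2) come from a strong homogeneity property of the Lelek fan. Given a complete separable metric space $M$, we map the endpoints of the Lelek fan onto $M$ in such a way that every isometry of $M$ is induced by a homeomorphism of the fan. Moreover, the metric of $M$ and the Lipschitz functions on $M$ are represented by \emph{closed} relations on the fan, and these can be recorded by attaching further blades. A by-product is:
\begin{enumerate}
\item[(4)] Every Polish group is a quotient of a closed subgroup of the homeomorphism group of the Lelek fan (Corollary~\ref{cor:group}).
\end{enumerate}

The completeness of the class of all compact metric spaces is due to Zielinski \cite{Z}. It was extended to continua by Chang and Gao \cite{CG}, to locally connected continua by Cie\'sla \cite{Ci}, and to absolute retracts by Krupski and Vejnar \cite{KV}. These proofs use infinite-dimensional spaces. In dimension one, Camerlo, Darji, and Marcone \cite{CDM} showed that dendrites are classifiable by countable structures, while Dud\'ak and Vejnar \cite{DV} showed that one-dimensional locally connected plane continua are not. Uncountably many non-smooth fans with dense sets of endpoints were constructed in \cite{BEJK}.

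Several ideas below are adapted from earlier work. When $M$ is a point, our lifting theorem is a form of the uniqueness and endpoint-homogeneity of the Lelek fan; compare \cite{BO,Ch} and the treatment of Lelek functions in \cite{DvM}. Marking a closed set by a sequence of attached pieces, and matching the pieces by a back-and-forth argument, follows \cite{Z,KV}. The self-similar fans of Section 5 generalize the construction in \cite[Section 5]{BG}. The use of sequences modulo $c_0$ to prove statements like (3) comes from \cite{H,KV,DV}.

%%%%%%%%%%%%
\section{Definitions and notation}
%%%%%%%%%%%%

This section fixes our conventions and states the known results that we need. Throughout, $\N=\{1,2,\dots\}$, and isometries are surjective.

A \emph{dendroid} is an arcwise connected continuum in which the intersection of any two subcontinua is connected. A \emph{ramification point} is the vertex of a simple triod, and an \emph{endpoint} is a point interior to no arc. The ramification point of a fan $F$ is its \emph{top}, always written $t$. The set of endpoints is $E(F)$, and the arcs $[t,e]$ with $e\in E(F)$ are the \emph{blades}. Our definition of smoothness is equivalent to the usual one \cite{E}.

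\begin{definition}
$\ $
\begin{enumerate}
\item Let $X\sub[0,1]$. Following \cite{GR,BG}, a fan $F$ is \emph{$X$-EPG}, written $EPG(F)=X$, if each blade $B$ admits a homeomorphism $\phi:[0,1]\to B$ with $\phi(0)=t$ and $\phi[X]=B\cap\overline{E(F)\setminus B}$.
\item A space is \emph{$\frac1n$-homogeneous} if its homeomorphism group has exactly $n$ orbits.
\end{enumerate}
\end{definition}

In (1), the set $X$ matters only up to increasing homeomorphisms of the interval. In Sections 6 and 7 it is convenient to use $[0,3]$ in place of $[0,1]$.

\begin{definition}
Let $L$ be a zero-dimensional compact metric space and let $f:L\to[0,3]$ be upper semicontinuous. The \emph{comb} of $f$ is
$$C(f)=\{(z,y)\in L\times(0,3]: y\le f(z)\},$$
and $F(f)=C(f)\cup\{t\}$ is its one-point compactification. We regard $F(f)$ as a subset of the cone $(L\times[0,3])/(L\times\{0\})$, and call $y$ the \emph{height} of $(z,y)$.
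\end{definition}

If $f$ is positive at three or more points, then $F(f)$ is a smooth fan, and its endpoints are the points $(z,f(z))$ with $f(z)>0$ (see \cite[Section 3]{BG}).

We use a particular copy of the Cantor space. Let $T$ be the set of finite words in the alphabet $\N$, with empty word $\ew$, and let $K=T\cup\N^\N$. For $s\in T$, let $[s]$ be the set of words in $K$ that begin with $s$, including $s$ itself. The sets $[s]$ and their complements generate a topology in which $K$ is a Cantor space. A finite word $s$ has basic neighborhoods obtained from $[s]$ by deleting finitely many of the sets $[sc]$, $c\in\N$. An infinite word has basic neighborhoods $[s]$, where $s$ is an initial segment of it. We fix a metric on $K$.

A \emph{Borel reduction} between equivalence relations on standard Borel spaces is a Borel map under which two points are equivalent exactly when their images are. An \emph{orbit equivalence relation} is one induced by a Borel action of a Polish group. A relation is \emph{classifiable by countable structures} if it is Borel reducible to isomorphism of countable graphs. See \cite{Gao} for background.

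Compact metric spaces are coded as points of the hyperspace of the Hilbert cube. A reduction to homeomorphism \emph{on a class} is a Borel reduction to homeomorphism whose values lie in that class. To check that a map into a hyperspace is Borel, it suffices to express its value as the closure of a sequence of points, each of which is a Borel function of the argument.

\begin{theorem}\label{thm:known}
$\ $
\begin{enumerate}
\item Homeomorphism of compact metric spaces is Borel reducible to an orbit equivalence relation \textup{(see \cite{Z})}.
\item Every orbit equivalence relation is Borel reducible to linear isometry of separable real Banach spaces, coded as closed subspaces of $C[0,1]$ with the Effros Borel structure \textup{\cite{M}}.
\item Every Borel action of a Polish group $G$ embeds, by an equivariant Borel injection, in a continuous action of $G$ on a compact metric space \textup{\cite[Theorem 2.6.6]{BK}}.
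\item The relation $\lim_k(a_k-a'_k)=0$ on $[1,2]^\N$ is not classifiable by countable structures \textup{(\cite{H}; see \cite{KV})}.
\end{enumerate}
\end{theorem}

By (1), the lower bounds in our two completeness theorems are optimal. We also need a familiar matching argument.

\begin{lemma}\label{lem:match}
Let $(x_i)$ and $(x'_i)$ be sequences in a metric space whose terms have been assigned colors. Suppose each term of either sequence is a cluster point of the terms of the same color in the other. Then there is a permutation $\pi$ of $\N$ such that $x_i$ and $x'_{\pi(i)}$ have the same color and $\dist(x_i,x'_{\pi(i)})\to0$.
\end{lemma}
\begin{proof}
Alternate between the two sequences. At step $k$, pair the first unused term of one with an unused term of the other that has the same color and is within distance $1/k$.
\end{proof}

%%%%%%%%%%%%
\section{Lelek fans over metric spaces}
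%%%%%%%%%%%%

In this section $(M,d)$ is a nonempty complete separable metric space. We give $M\times\R$ the partial order familiar from Ekeland's variational principle \cite{Ek}:
$$(m,a)\preceq(m',a')\iff d(m,m')\le a'-a.$$

\begin{definition}
A \emph{labelling over $M$} assigns to each $s\in T$ a \emph{label} $(p(s),\ell(s))\in M\times[0,\infty)$, with $\ell(\ew)=0$, so that for every $s\in T$:
\begin{itemize}
\item[$\circ$] the labels of the words $sc$, $c\in\N$, are $\succeq$ the label of $s$, and
\item[$\circ$] every point $\succeq$ the label of $s$ is a cluster point of this sequence of labels.
\end{itemize}
\end{definition}

Labellings exist by separability. Fix one. For an infinite word $z$, let $\ell(z)\in[0,\infty]$ be the limit of $\ell$ along its initial segments, and put
$$E=\{z\in K:\ell(z)<\infty\}.$$
If $z\in E$ is infinite, then the values of $p$ along its initial segments form a Cauchy sequence, whose limit we call $p(z)$. Thus all points of $E$ have labels, and
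\begin{equation}\label{eq:cone}
d(p(z),p(s))\le\ell(z)-\ell(s)\qquad\text{for } z\in[s]\cap E.
\end{equation}

A \emph{pointed set} is a pair $(U,e)$ with $U\sub K$ clopen and $e\in U\cap E$. It is \emph{$\e$-conical} if
$$d(p(z),p(e))\le\ell(z)-\ell(e)+\e\qquad\text{for all }z\in U\cap E.$$
This property passes to smaller clopen neighborhoods of $e$.

\begin{lemma}\label{lem:local}
Let $e\in E$ and $\e>0$.
\begin{enumerate}
\item Every sufficiently small clopen neighborhood of $e$, pointed at $e$, is $\e$-conical.
\item Every clopen set has finite partitions into $0$-conical pointed sets of arbitrarily small diameter.
\item If $(m,a)\succeq(p(e),\ell(e))$, then every neighborhood of $e$ in $K$ contains infinitely many finite words whose labels are within $\e$ of $(m,a)$ in both coordinates.
\end{enumerate}
\end{lemma}
\begin{proof}
If $s$ is a finite initial segment of $e$, then \eqref{eq:cone} shows that $([s],e)$ is $2(\ell(e)-\ell(s))$-conical. This gives (1).

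Let $S\sub T$ be finite, nonempty, and closed under initial segments. The sets $[s]\setminus\bigcup\{[sc]:sc\in S\}$, for $s\in S$, partition $K$. Each is $0$-conical when pointed at $s$. By compactness the mesh tends to $0$ as $S$ increases to $T$, and (2) follows.

For (3), choose a finite initial segment $s$ of $e$ such that the given neighborhood contains $sc$ for all but finitely many $c$. Since $(m,a)$ is $\succeq$ the label of $s$, it is a cluster point of the labels of these words.
\end{proof}

\begin{lemma}\label{lem:Lelek}
$\ $
\begin{enumerate}
\item Let $q:M^k\to[0,\infty)$ be $1$-Lipschitz in each variable. Then
$$\Lambda(z_1,\dots,z_k)=\ell(z_1)+\dots+\ell(z_k)+q(p(z_1),\dots,p(z_k)),$$
taken to be $\infty$ off $E^k$, is lower semicontinuous on $K^k$.
\item $P=F(2^{-\ell})$ is a Lelek fan. Give $E$ the topology that makes $e\mapsto(e,2^{-\ell(e)})$ a homeomorphism onto $E(P)$. Then $E$ is Polish.
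\item In this topology $p:E\to M$ is a continuous surjection, and preimages of comeager sets are comeager.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:cone}, we have $\Lambda\ge\Lambda(s_1,\dots,s_k)$ on $[s_1]\times\dots\times[s_k]$. Also, $\Lambda(s_1,\dots,s_k)\to\Lambda(z_1,\dots,z_k)$ as the $s_i$ run through the finite initial segments of the $z_i$. This proves (1).

In particular $2^{-\ell}$ is upper semicontinuous, so $P$ is a smooth fan. Lemma~\ref{lem:local}(3), with $m=p(e)$, shows that each point of each blade is a limit of endpoints of other blades. The set $E(P)$ is the complement in $P$ of the union of the closed sets $F((1-\frac1n)2^{-\ell})$, so it is Polish.

Continuity of $p$ follows from Lemma~\ref{lem:local}(1). Given $m\in M$, start with $s_0=\ew$ and add one letter at a time so that
$$d(p(s_k),m)<2^{-k},\qquad \ell(s_k)<\ell(s_{k-1})+d(p(s_{k-1}),m)+2^{-k}.$$
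The resulting infinite word lies in $E$ and is mapped to $m$.

Finally, let $V\sub M$ be dense and open, let $e\in E$, and let $\e>0$. Choose $m\in V$ with $d(m,p(e))<\e$. Lemma~\ref{lem:local}(3), applied to $(m,\ell(e)+\e)$, gives words $s$ arbitrarily close to $e$ in $K$ with $p(s)\in V$ and $|\ell(s)-\ell(e)|<2\e$. Hence the open set $p^{-1}[V]$ is dense in $E$.
\end{proof}

The next theorem says that the labelling is essentially unique. The map $p$ can be matched exactly, at the cost of changing $\ell$ by a continuous function.

\begin{theorem}\label{thm:lift}
Let $(p,\ell)$ and $(p',\ell')$ be labellings over $M$ and $M'$, and let $\gamma:M\to M'$ be an isometry. Suppose $e\in E$ and $e'\in E'$ satisfy $\gamma(p(e))=p'(e')$. Then there are a homeomorphism $h:K\to K$ with $h(e)=e'$ and a continuous $\delta:K\to\R$ such that
\begin{equation}\label{eq:lift}
\ell'\circ h=\ell+\delta\ \text{ on }K,\qquad p'\circ h=\gamma\circ p\ \text{ on }E.
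\end{equation}
If $e=e'=\ew$, then $\|\delta\|_\infty$ can be made arbitrarily small.
\end{theorem}
\begin{proof}
Replacing $p$ by $\gamma\circ p$, we may assume $M=M'$ and $\gamma$ is the identity.

An \emph{$\e$-match} consists of pointed sets $(U,u)$ and $(U',u')$, which are $\e$-conical for the first and second labelling respectively, such that $d(p(u),p'(u'))\le\e$. Its \emph{offset} is $\Delta=\ell'(u')-\ell(u)$.

\medskip
\noindent\textbf{Claim:} Given such a match, with $\e>0$, and given $\eta>0$, we can partition $U$ and $U'$ into finitely many pointed sets of diameter $<\eta$, and pair these off into $\eta$-matches whose offsets are within $3\e$ of $\Delta$. If $p(u)=p'(u')$, one of the new matches can be pointed at $u$ and $u'$.

\medskip
\noindent\emph{Proof of Claim:}
We may assume $\eta\le\e$. Call a pointed set \emph{small} if it is $\eta$-conical and has diameter $<\eta$. By Lemma~\ref{lem:local}(1) and (2), partition $U$ into small sets $(U_j,u_j)$, $0\le j\le r$, with $u_0=u$. For each $j$,
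$$d(p(u_j),p'(u'))\le\ell(u_j)-\ell(u)+2\e=\big(\ell(u_j)+\Delta+2\e\big)-\ell'(u').$$
By Lemma~\ref{lem:local}(3), there are distinct $u'_j\in U'\cap E'$ whose labels are within $\eta$ of $(p(u_j),\ell(u_j)+\Delta+2\e)$. If $p(u)=p'(u')$, take $u'_0=u'$ instead, and choose the other $u'_j$ different from it. Choose disjoint small neighborhoods $U'_j\sub U'$ of the $u'_j$, and pair $(U_j,u_j)$ with $(U'_j,u'_j)$.

Now partition the rest of $U'$, if any, into small sets $(V'_i,v'_i)$. The symmetric inequality gives
$$\big(p'(v'_i),\,\ell'(v'_i)-\Delta+2\e\big)\succeq(p(u),\ell(u)).$$
So there are distinct $v_i\in (U_0\cap E)\setminus\{u\}$ whose labels are within $\eta$ of the left side. Choose disjoint small neighborhoods $V_i\sub U_0\setminus\{u\}$ of the $v_i$, delete them from $U_0$, and pair $(V_i,v_i)$ with $(V'_i,v'_i)$. What remains of $(U_0,u)$ is still small. All the pairs are $\eta$-matches, and their offsets are within $2\e+\eta$ of $\Delta$.
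\hfill$\dashv$
\medskip

The pointed sets $(K,e)$ and $(K,e')$ form an $\e_0$-match for every $\e_0>2\max\{\ell(e),\ell'(e')\}$. Put $\e_k=2^{-k}\e_0$. Applying the claim repeatedly gives two refining sequences of clopen partitions of $K$, with meshes tending to $0$, which at stage $k$ are paired into $\e_k$-matches. At each stage we retain a match pointed at $e$ and $e'$. The pairings respect inclusion, so they determine a homeomorphism $h$ with $h(e)=e'$.

Given $z\in K$, let $u_k$ and $u'_k$ be the base points of the match at stage $k$ whose first set contains $z$, and let $\delta_k(z)=\ell'(u'_k)-\ell(u_k)$. The functions $\delta_k$ are locally constant and $\|\delta_{k+1}-\delta_k\|_\infty\le3\e_k$. They therefore converge uniformly to a continuous $\delta$ with $\|\delta-\delta_0\|_\infty\le6\e_0$.

Since $u_k\to z$, lower semicontinuity gives $\liminf_k\ell(u_k)\ge\ell(z)$. If $z\in E$, we also have
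$$\ell(u_k)+d(p(z),p(u_k))\le\ell(z)+\e_k.$$
Thus $\ell(u_k)\to\ell(z)$ in all cases, and $p(u_k)\to p(z)$ if $z\in E$. The same holds for $u'_k$ and $h(z)$. Taking limits gives \eqref{eq:lift}. If $e=e'=\ew$, then $\delta_0=0$ and $\e_0>0$ is arbitrary.
\end{proof}

Whenever \eqref{eq:lift} holds, the formula
$$\Theta(z,y)=\big(h(z),2^{-\delta(z)}y\big)$$
defines a homeomorphism $P\to P'$, which we call a \emph{lift} of $\gamma$. Because $p'$ is onto, every isometry has a lift.

\begin{corollary}\label{cor:group}
Every Polish group $G$ is a topological quotient of a closed subgroup of the homeomorphism group of the Lelek fan.
\end{corollary}
\begin{proof}
Let $M$ be the completion of $G$ in a left-invariant metric. Left translation identifies $G$ with a closed subgroup of $\mathrm{Iso}(M)$. Identify $E$ with $E(P)$, and let
$$\widetilde G=\{(\Theta,\gamma)\in\mathrm{Homeo}(P)\times G: p\circ\Theta=\gamma\circ p\text{ on }E\}.$$
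This subgroup is closed because $p$ is continuous. Its projection to $G$ is surjective by Theorem~\ref{thm:lift}, hence open by the open mapping theorem for Polish groups.

Its projection to $\mathrm{Homeo}(P)$ is injective because $p$ is onto. If $(\Theta_k,\gamma_k)\in\widetilde G$ and $\Theta_k$ converges in $\mathrm{Homeo}(P)$, then both $\gamma_k$ and $\gamma_k^{-1}$ converge pointwise on $p[E]=M$, so $\gamma_k$ converges in $G$. Hence this projection is an embedding with closed range.
\end{proof}

%%%%%%%%%%%%
\section{Endpoint-homogeneous fans from Banach spaces}
%%%%%%%%%%%%

In this section we prove the first of our main results.

\begin{theorem}\label{thm:EH}
There is a Borel map assigning to each separable real Banach space $M$ an endpoint-homogeneous, $[0,1]$-EPG fan $F_M$, such that $F_M$ and $F_{M'}$ are homeomorphic if and only if $M$ and $M'$ are linearly isometric. In particular, the class of endpoint-homogeneous fans is complete.
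\end{theorem}

We first express the metric of $M$ as a closed relation $R$ on a Lelek fan. We then add further Lelek fans, with blades that run out toward a point $u$, return toward the top, and run out toward a point $v$, where $(u,v)\in R$. Each added fan is treated in the same way.

Choose a dense sequence $(m_j)$ in $M$, depending in a Borel way on $M$; this is possible by the Kuratowski--Ryll-Nardzewski theorem. Let $(j_c,r_c)_{c\in\N}$ list the pairs consisting of an element of $\N$ and a nonnegative rational, each infinitely often. Define a labelling by $p(\ew)=0$, $\ell(\ew)=0$, and
$$p(sc)=p(s)+m_{j_c},\qquad \ell(sc)=\ell(s)+\|m_{j_c}\|+r_c.$$

Let $P=F(2^{-\ell})$ and $Q=F(2^{-\ell-1})\sub P$. A point $u\in Q\setminus\{t\}$ has the form $(z,2^{-\ell(z)-1-\alpha})$ with $\alpha\ge0$. We call $\alpha=\alpha(u)$ its \emph{depth}, and write $p(u)=p(z)$. Put
$$R=\big\{(u,v)\in Q^2: u=t,\text{ or }v=t,\text{ or }\alpha(u)+\alpha(v)\ge\|p(u)-p(v)\|\big\}.$$
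For $u=(z,y)$ and $v=(z',y')$, the inequality says that
$$-\log_2(yy')-2\ \ge\ \ell(z)+\ell(z')+\|p(z)-p(z')\|.$$
So $R$ is closed, by Lemma~\ref{lem:Lelek}(1). Note also that if $(u,v)\in R$, then $([t,u]\cup[t,v])^2\sub R$.

For $s,s'\in T$ and rationals $r\ge0$ and $\lambda\in[0,1]$, put $D=\|p(s)-p(s')\|+r$, and consider the point over $s$ of depth $\lambda D$ together with the point over $s'$ of depth $(1-\lambda)D$. These pairs are dense in $R$. List them as $(u_c,v_c)_{c\in\N}$, using a fixed enumeration in which each $(s,s',r,\lambda)$ occurs infinitely often.

For $u=(z,y)\in P$ and $0<\tau\le1$ write $\tau u=(z,\tau y)$, and let $0u=\tau t=t$. Define continuous maps $\Gamma:P^2\times[0,3]\to P$ and $\omega:P\to[0,3]$ by
$$\Gamma(u,v,\tau)=\begin{cases}\tau u&\text{if }0\le\tau\le1,\\(2-\tau)u&\text{if }1\le\tau\le2,\\(\tau-2)v&\text{if }2\le\tau\le3,\end{cases}
\qquad \omega(z,y)=\max\{0,6y-3\},$$
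with $\omega(t)=0$. Let $g_c(x)=\Gamma(u_c,v_c,\omega(x))$. Then $g_c[P]\sub Q$. Also $g_c[Q]=\{t\}$, because points of $Q$ have height at most $\frac12$.

For $s\in T$ and $x\in P$, define a point $\pt sx\in P^T$ as follows. Its coordinate at $s$ is $x$. If $s=wc$ with $c\in\N$, then its coordinate at the \emph{parent} $w$ of $s$ is $g_c(x)$. All other coordinates are $t$. Let
$$F_M=\{\pt sx: s\in T,\ x\in P\}.$$
For fixed $s$, the points $\pt sx$ form a copy of $P$, the \emph{block} at $s$. Distinct blocks meet only in the constant point $\pt st$, which we again call $t$.

Every sequence $\pt{s_k}{x_k}$ has a subsequence of one of the following three kinds, with the stated limit.
\begin{enumerate}
\item[(i)] $s_k=s$ is constant and $x_k\to x$. The limit is $\pt sx$.
\item[(ii)] $s_k=sc_k$ with $c_k\to\infty$, and $g_{c_k}(x_k)\to x$. The limit is $\pt sx$.
\item[(iii)] The $s_k$ have pairwise distinct parents. The limit is $t$.
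\end{enumerate}
In (ii) we used that $x\in Q$, so that all coordinates of $\pt sx$ other than the one at $s$ equal $t$. In particular, $F_M$ is compact.

\begin{lemma}
$F_M$ is a $[0,1]$-EPG fan, whose blades are the blades of its blocks.
\end{lemma}
\begin{proof}
Clearly $F_M$ is arcwise connected. By (i)--(iii), the map $\pt sx\mapsto s\in K$ is continuous on $F_M\setminus\{t\}$. Hence a connected subset of $F_M\setminus\{t\}$ lies in a single block, and therefore in a single blade of that block.

Let $C$ be a subcontinuum. If $t\notin C$, then $C$ is a point or a subarc of such a blade. If $t\in C$, then every component of $C\setminus\{t\}$ has $t$ in its closure, by the boundary bumping theorem \cite[Chapter V]{N}. In that case $C$ is a union of initial segments of blades. It follows that any two subcontinua have connected intersection, so $F_M$ is a dendroid. The first paragraph also shows that $t$ is its only ramification point, and that its endpoints are those of the blocks. Since each block is $[0,1]$-EPG, so is $F_M$.
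\end{proof}

We use primes for the objects built from a second Banach space $M'$.

\begin{lemma}\label{lem:extendlift}
Suppose $M$ and $M'$ are linearly isometric, and let $\Theta:P\to P'$ be a lift of any isometry $M\to M'$. There is a homeomorphism $F_M\to F_{M'}$ taking $\pt\ew x$ to $\pt\ew{\Theta x}$ for all $x\in P$.
\end{lemma}
\begin{proof}
Every lift maps $Q$ onto $Q'$, preserves depths, and commutes with the maps $u\mapsto\tau u$. In particular it carries $R$ onto $R'$. The last assertion of Theorem~\ref{thm:lift}, applied to a linear isometry, gives lifts $\Psi_c$ with $\|\omega'\circ\Psi_c-\omega\|_\infty\to0$ as $c\to\infty$.

Put $\Theta_\ew=\Theta$ and $\Theta_{sc}=\Psi_c$. For each $s\in T$, Lemma~\ref{lem:match} gives a permutation $\pi_s$ of $\N$ such that
$$\dist\big((\Theta_su_c,\Theta_sv_c),\,(u'_{\pi_s(c)},v'_{\pi_s(c)})\big)\to0.$$
We have $\Theta_sg_c(x)=\Gamma'(\Theta_su_c,\Theta_sv_c,\omega(x))$, and $\Gamma'$ is uniformly continuous. Therefore, for each $s$,
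\begin{equation}\label{eq:commute}
\sup_{x\in P}\dist\big(\Theta_sg_c(x),\,g'_{\pi_s(c)}(\Theta_{sc}x)\big)\to0\qquad\text{as }c\to\infty.
\end{equation}
Define a permutation $\pi$ of $T$ by $\pi(\ew)=\ew$ and $\pi(sc)=\pi(s)\pi_s(c)$, and let $H\pt sx=\pt{\pi(s)}{\Theta_sx}$. This is a bijection $F_M\to F_{M'}$. It takes a sequence of kind (i), (ii), or (iii) to one of the same kind, and respects its limit; for kind (ii) this is \eqref{eq:commute}. So $H$ is continuous, and hence a homeomorphism.
\end{proof}

\begin{lemma}\label{lem:FMhom}
$F_M$ is endpoint-homogeneous.
\end{lemma}
\begin{proof}
Given $e,e'\in E$, some translation of $M$ takes $p(e)$ to $p(e')$. By Theorem~\ref{thm:lift} it has a lift taking the endpoint over $e$ to the endpoint over $e'$. By Lemma~\ref{lem:extendlift}, the endpoints of the block at $\ew$ therefore lie in one orbit.

Now let $s\ne\ew$ have first letter $b$, and let $U=T\setminus[b]$. The sets $U$ and $sU$ are disjoint. Let $\pi$ interchange $w$ and $sw$ for $w\in U$, and fix all other words. Then $\pi(wc)=\pi(w)c$ unless $wc\in\{b,s,sb\}$. So the involution $\pt wx\mapsto\pt{\pi(w)}x$ preserves sequences of each of the three kinds, apart from finitely many terms, and respects their limits. It is thus a homeomorphism, and it takes the block at $s$ to the block at $\ew$.
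\end{proof}

\begin{lemma}\label{lem:recover}
If $F_M$ and $F_{M'}$ are homeomorphic, then $M$ and $M'$ are linearly isometric.
\end{lemma}
\begin{proof}
Call two points of $F_M\setminus\{t\}$ \emph{linked} if they lie on different blades, and the pair they form is a limit of pairs of points lying on a common blade. We claim that two such points on different blades are linked exactly when they have the form $\pt su,\pt sv$ with $(u,v)\in R$.

Suppose they are linked. The two approximating sequences have the same words $s_k$, so we may assume they are of the same kind. Kind (iii) would give the limit $t$, and kind (i) would give limits on a common blade. So they are of kind (ii). Since $g_c[P]^2\sub R$ for every $c$ and $R$ is closed, the limits have the required form. Conversely, let $(u,v)\in R$ and choose $c_k\to\infty$ with $(u_{c_k},v_{c_k})\to(u,v)$. The points $x=(\ew,\frac23)$ and $x'=(\ew,1)$ lie on one blade of $P$, and $g_c(x)=u_c$ and $g_c(x')=v_c$. Hence $\pt{sc_k}x\to\pt su$ and $\pt{sc_k}{x'}\to\pt sv$. This proves the claim.

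Each point of $Q\setminus\{t\}$ is $R$-related to all sufficiently deep points on any other blade of $P$. So two distinct blades of $F_M$ belong to the same block exactly when they contain linked points, and $\pt su$ is linked to some point exactly when $u\in Q\setminus\{t\}$. A homeomorphism $F_M\to F_{M'}$ therefore maps blocks onto blocks, and yields a homeomorphism $Q\to Q'$ carrying $R$ onto $R'$.

In terms of depths, we obtain a bijection $h:E\to E'$ and increasing bijections $\theta_z:[0,\infty)\to[0,\infty)$, for $z\in E$, such that
\begin{equation}\label{eq:depth}
\alpha+\beta\ge\|p(z)-p(w)\|\iff\theta_z(\alpha)+\theta_w(\beta)\ge\|p'(hz)-p'(hw)\|
\end{equation}
for all $z,w\in E$ and $\alpha,\beta\ge0$. Taking $\beta=0$ gives
\begin{equation}\label{eq:dist}
\|p'(hz)-p'(hw)\|=\theta_z\big(\|p(z)-p(w)\|\big).
\end{equation}
As $p$ and $p'$ are onto, $\gamma(p(z))=p'(hz)$ defines a bijection $\gamma:M\to M'$ that takes spheres onto spheres. If $\dim M\le1$, counting the points on a sphere shows that $\dim M'=\dim M$, and we are done.

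Suppose $\dim M\ge2$, and fix $r>0$. The sphere of radius $r$ is connected, so by the intermediate value theorem every vector of norm at most $2r$ is a sum of two vectors of norm $r$. Hence any two points of $M$, equal or not, are joined by a nonempty finite chain of steps of length $r$. By \eqref{eq:dist}, $\theta_z(r)=\theta_w(r)$ whenever $\|p(z)-p(w)\|=r$. So $\theta_z=\theta$ is independent of $z$.

Now \eqref{eq:depth} says that $\alpha+\beta\ge r$ if and only if $\theta(\alpha)+\theta(\beta)\ge\theta(r)$. Thus $\theta$ is additive, and since it is increasing, $\theta(r)=\lambda r$ for some $\lambda>0$. Then $\lambda^{-1}\gamma$ is an isometry, and the Mazur--Ulam theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EH}]
All the fans $F_M$ lie in a fixed countable power of the cone over $K$. The points $\pt s{(w,r2^{-\ell(w)})}$, for $s,w\in T$ and rational $r\in(0,1]$, are dense in $F_M$, and each is a Borel function of $M$. So $M\mapsto F_M$ is Borel. The four preceding lemmas give its other properties, and completeness follows from Theorem~\ref{thm:known}(2).
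\end{proof}

%%%%%%%%%%%%
\section{Attaching combs to combs}
%%%%%%%%%%%%

A smooth fan has no linked points, so the coding of Section 4 is not available for smooth fans. This section sets up the construction that replaces it. Let $\mathcal G$ be the set of strictly increasing continuous maps $g:[0,3]\to[0,3]$ with $g(0)=0$.

\begin{definition}
Let $L_0$ be a zero-dimensional compact metric space. For each $i\in\N$, suppose we are given a point $x_i\in L_0$, a map $g_i\in\mathcal G$, and a comb $C(f_i)$, where $f_i:L_i\to[0,3]$ attains the value $3$. Let $L$ be the disjoint union of $L_0,L_1,L_2,\dots$, metrized so that $L_i$ is clopen for $i\ge1$ and $\operatorname{diam}(L_i\cup\{x_i\})\to0$. Put $f=3$ on $L_0$ and $f=g_i\circ f_i$ on $L_i$.

We say $F(f)$ is obtained by \emph{attaching $C(f_i)$ at $x_i$ by $g_i$}. Its \emph{core} is $L_0\times(0,3]$, and its $i$th \emph{piece} is the part of $C(f)$ over $L_i$.
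\end{definition}

Here $L$ is compact and zero-dimensional, and $f$ is upper semicontinuous. Each piece is clopen in $C(f)$. The next lemma shows that a homeomorphism of cores extends as soon as the endpoints of the pieces can be matched asymptotically.

\begin{lemma}\label{lem:extend}
Let $F$ and $F'$ be obtained from data $(f_i,x_i,g_i)$ and $(f'_i,x'_i,g'_i)$ over the same $L_0$. Let $\Theta(x,y)=(h(x),\theta_x(y))$ be a homeomorphism of $L_0\times[0,3]$ with each $\theta_x$ increasing. Suppose $\pi$ is a permutation of $\N$ such that $f'_{\pi(i)}=f_i$ for all $i$, $\dist(h(x_i),x'_{\pi(i)})\to0$, and
$$\eta_i=\sup\big\{|\theta_{x_i}g_i(y)-g'_{\pi(i)}(y)|: y\in f_i[L_i]\big\}\to0.$$
Then some homeomorphism $F\to F'$ agrees with $\Theta$ on the core.
\end{lemma}
\begin{proof}
Fix $i$, and write $g=\theta_{x_i}\circ g_i$ and $g'=g'_{\pi(i)}$. Let $Z$ be the closure of $f_i[L_i]\cup\{0\}$. Define an increasing homeomorphism $\kappa_i$ of $[0,3]$ as follows. On $Z$ it is the identity. On a component $(a,b)$ of $[0,3]\setminus Z$ it is $(g')^{-1}\circ A\circ g$, where $A$ is the increasing affine bijection from $[g(a),g(b)]$ to $[g'(a),g'(b)]$. Then $\|g-g'\circ\kappa_i\|_\infty\le\eta_i$.

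Since $\kappa_i$ fixes every value of $f_i$, the formula
$$(z,g_i(y))\mapsto\big(z,g'_{\pi(i)}\kappa_i(y)\big),\qquad (z,y)\in C(f_i),$$
maps the $i$th piece of $F$ homeomorphically onto the $\pi(i)$th piece of $F'$. Together with $\Theta$, these maps give a bijection $F\to F'$ fixing $t$. It is continuous on the closure of the core and on the closure of each piece. As $i\to\infty$, the distance from $(z,g_i(y))$ to the core point $(x_i,g_i(y))$ tends to $0$ uniformly, and so does the distance between their images. Hence the bijection is continuous.
\end{proof}

\begin{definition}
A \emph{system} is a sequence $\mathbf g=(g_c)_{c\in\N}$ in $\mathcal G$ with $g_c(y)\le\frac23y$ for all $c$ and $y$. For a word $s=c_1\cdots c_k$ let $g_s=g_{c_1}\circ\dots\circ g_{c_k}$, with $g_\ew$ the identity. Define $f:K\to[0,3]$ by $f(s)=g_s(3)$ for $s\in T$, and $f=0$ on infinite words. We write $F(\mathbf g)$ for $F(f)$, and call the blade over $\ew$ its \emph{root}.
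\end{definition}

This $f$ is upper semicontinuous, because $f\le f(s)\le3(\frac23)^k$ on $[s]$ when $s$ has length $k$. Moreover $f(sw)=g_s(f(w))$ for all $w\in K$. In particular, $F(\mathbf g)$ is obtained by attaching copies of its own comb to the root by the maps $g_c$.

\begin{lemma}\label{lem:system}
Let $\mathbf g$ be a system.
\begin{enumerate}
\item For each $s\in T$, some homeomorphism of $F(\mathbf g)$ takes $(\ew,y)$ to $(s,g_s(y))$ for all $y$. In particular, $F(\mathbf g)$ is endpoint-homogeneous.
\item Let $y,b\in(0,3]$. Then $(\ew,b)$ is in the closure of $\{(s,g_s(y)):s\in T\setminus\{\ew\}\}$ if and only if $b=\lim_kg_{c_k}g_{w_k}(y)$ for some letters $c_k\to\infty$ and words $w_k\in T$. The top is always in this closure.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $s\ne\ew$ have first letter $c$, and let $U=K\setminus[c]$. The map $(w,y)\mapsto(sw,g_s(y))$ is a homeomorphism between the parts of the comb over the disjoint clopen sets $U$ and $sU$. Use it and its inverse to interchange these parts, and fix all other points. Statement (2) is immediate from the description of the neighborhoods of $\ew$, and the fact that long words carry short blades.
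\end{proof}

%%%%%%%%%%%%
\section{Smooth fans from group actions}
%%%%%%%%%%%%

Throughout this section $X=[0,2]\cup\{3\}$. After reparametrization, this is the set $[0,\frac12]\cup\{1\}$ of the introduction.

\begin{theorem}\label{thm:smooth}
Let a Polish group $G$ act continuously on a compact metric space $(Y,\rho)$. There is a Borel map $\xi\mapsto F_\xi$ from $Y$ to the $X$-EPG smooth fans such that $F_\xi$ and $F_{\xi'}$ are homeomorphic if and only if $G\xi=G\xi'$. In particular, the class of smooth fans is complete.
\end{theorem}

We need countably many distinguishable kinds of pieces. In an $X$-EPG fan, the \emph{elbow} of a blade is the point corresponding to $2\in X$. The \emph{type} of a blade is the number of its points, strictly between the top and its elbow, that lie in the closure of the set of all elbows. Homeomorphisms preserve elbows and types.

\begin{lemma}\label{lem:types}
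For every $n\in\N$ there is a comb $C(f_n)$ such that $F(f_n)$ is $X$-EPG and all its blades have type $n$. Moreover, $f_n$ attains the value $3$, all its other values are at most $2$, and all elbows have height at most $2$.
\end{lemma}
\begin{proof}
Fix a set $S\sub(0,1)$ of size $n$. Choose numbers $b_c$ so that those with $c$ odd list $S$, each element infinitely often, and those with $c$ even form a dense subset of $(0,2]$. Define a system by linear interpolation from $g_c(0)=0$ and
\begin{align*}
&g_c(1)=2^{-c}b_c,\quad g_c(2)=b_c,\quad g_c(3)=1&&\text{for odd }c,\\
&g_c(2)=2^{-c}b_c,\quad g_c(3)=b_c&&\text{for even }c.
\end{align*}
By Lemma~\ref{lem:system}(2), endpoints accumulate on the root exactly at the heights in $[0,2]$. If $w\ne\ew$, then $g_w(2)<1$, so $g_cg_w(2)\le g_c(1)$, which tends to $0$. Hence the points $(s,g_s(2))$ with $s\ne\ew$ accumulate on the root exactly at the heights in $S\cup\{0\}$. Lemma~\ref{lem:system}(1) transfers both conclusions to every blade.

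Let $f$ be the height function of this system, and put $f_n(z,z')=f(z)$ on $K\times K$. The comb of $f_n$ is $C(f)\times K$. The second factor makes each endpoint a limit of other endpoints, and changes neither of the two conclusions otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $d_0$ be a compatible right-invariant metric on $G$. Since $Y$ is compact,
$$d(g,g')=d_0(g,g')+\sup_{\xi\in Y}\rho(g\xi,g'\xi)$$
is another such metric. Let $M$ be the completion of $(G,d)$. As $G$ is Polish, it is a dense $G_\delta$ subset of $M$. For $\xi\in Y$, the map $g\mapsto g\xi$ extends to a $1$-Lipschitz map $\lambda_\xi:M\to Y$. For fixed $m\in M$, the map $\xi\mapsto\lambda_\xi(m)$ is continuous, being a uniform limit of maps $\xi\mapsto g\xi$.

Fix a labelling $(p,\ell)$ over $M$, and nonempty closed sets $Y_3,Y_4,\ldots\sub Y$ that separate points. Define functions on $K$ by $\phi^\xi_1=2$, $\phi^\xi_2=2^{-\ell}$, and, for $n\ge3$,
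$$\phi^\xi_n(z)=\begin{cases}2^{-\ell(z)-\rho(\lambda_\xi(p(z)),Y_n)}&\text{if }z\in E,\\0&\text{otherwise.}\end{cases}$$
These are upper semicontinuous by Lemma~\ref{lem:Lelek}(1). For $z\in E$ and $n\ge3$,
\begin{equation}\label{eq:read}
\phi^\xi_n(z)=\phi^\xi_2(z)\iff\lambda_\xi(p(z))\in Y_n.
\end{equation}

Let $(n_i,s_i,r_i)_{i\in\N}$ list the triples with $n_i\in\N$, $s_i\in T$, and $r_i\in(0,1]$ rational, each infinitely often. Put $b^\xi_i=r_i\phi^\xi_{n_i}(s_i)$. The value of $\phi^\xi_n$ at a word is the limit of its values at the finite initial segments of that word. Consequently:
\begin{itemize}
\item[$(*)$] For each $n$, the set of cluster points in $K\times(0,3]$ of the points $(s_i,b^\xi_i)$ with $n_i=n$ is exactly $C(\phi^\xi_n)$.
\end{itemize}
Let $g^\xi_i\in\mathcal G$ be affine on $[0,2]$ and on $[2,3]$, with $g^\xi_i(2)=2^{-i}b^\xi_i$ and $g^\xi_i(3)=b^\xi_i$. Let $F_\xi$ be the smooth fan with core $K\times(0,3]$ obtained by attaching $C(f_{n_i})$ at $s_i$ by $g^\xi_i$, where the $f_n$ come from Lemma~\ref{lem:types}. The base space $L$ does not depend on $\xi$, and each $g^\xi_i$ depends continuously on $\xi$. So $\xi\mapsto F_\xi$ is Borel.

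The endpoints in the $i$th piece have height either $b_i^\xi$ or at most $2^{1-i}$, and the first value occurs. By $(*)$, the endpoints of the pieces with $n_i=n$ accumulate on the core exactly in $C(\phi^\xi_n)$. Since $\phi^\xi_1=2$, all $b^\xi_i\le2$, and $K$ has no isolated points, endpoints of other blades accumulate on each core blade exactly at the heights in $X$. The pieces are clopen in $F_\xi\setminus\{t\}$, so it follows that $F_\xi$ is $X$-EPG, and that the blades of the $i$th piece have type $n_i$. The elbows in that piece have height at most $2^{1-i}$, so the core blades have type $0$. Thus the core, and each of its subsets $C(\phi_n^\xi)$, is defined by the topology of $F_\xi$.

Suppose first that $F_\xi$ and $F_{\xi'}$ are homeomorphic. By the previous paragraph, there is a homeomorphism of $K\times(0,3]$ carrying $C(\phi^\xi_n)$ onto $C(\phi^{\xi'}_n)$ for every $n$. It has the form $(z,y)\mapsto(h(z),\theta_z(y))$ with $\theta_z$ increasing. Taking $n=2$, we see that it restricts to a homeomorphism of $E(P)$. So $h$ restricts to a homeomorphism of the Polish space $E$. For $z\in E$ we have $\theta_z(\phi^\xi_n(z))=\phi^{\xi'}_n(h(z))$ for all $n$, and \eqref{eq:read} gives
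$$\lambda_\xi(p(z))=\lambda_{\xi'}(p(h(z))).$$
By Lemma~\ref{lem:Lelek}(3), $p^{-1}[G]$ is comeager in $E$. So there is some $z\in E$ with both $p(z)$ and $p(h(z))$ in $G$. For this $z$ the displayed equation shows that $G\xi=G\xi'$.

Conversely, suppose $\xi'=g_0\xi$. The map $g\mapsto gg_0^{-1}$ extends to an isometry $\gamma$ of $M$ with $\lambda_{\xi'}\circ\gamma=\lambda_\xi$. Theorem~\ref{thm:lift} gives $h$ and $\delta$ with $\ell\circ h=\ell+\delta$ and $p\circ h=\gamma\circ p$. Hence
$$\phi^{\xi'}_n(h(z))=2^{-\delta(z)}\phi^\xi_n(z)\qquad\text{for }n\ge2.$$
Put $a(z)=\min\{1,2^{\delta(z)}\}$. Since $\ell\ge0$ and $\ell+\delta\ge0$, we have $\phi^\xi_n\le a$ for $n\ge2$. Let $\theta_z$ be the homeomorphism of $[0,3]$ that is multiplication by $2^{-\delta(z)}$ on $[0,a(z)]$, is affine on $[a(z),2]$, and is the identity on $[2,3]$. Then $\Theta(z,y)=(h(z),\theta_z(y))$ is a homeomorphism of $K\times[0,3]$ that carries $C(\phi^\xi_n)$ onto $C(\phi^{\xi'}_n)$ for all $n\ge1$.

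By $(*)$ and Lemma~\ref{lem:match}, there is a permutation $\pi$ with $n_{\pi(i)}=n_i$ and
$$\dist\big(\Theta(s_i,b^\xi_i),\,(s_{\pi(i)},b^{\xi'}_{\pi(i)})\big)\to0.$$
So the difference between $\theta_{s_i}\circ g^\xi_i$ and $g^{\xi'}_{\pi(i)}$ tends to $0$ at the point $3$. On $[0,2]$ both functions tend uniformly to $0$. Lemma~\ref{lem:extend} now shows that $F_\xi$ and $F_{\xi'}$ are homeomorphic.

Completeness follows from Theorem~\ref{thm:known}(3).
\end{proof}

%%%%%%%%%%%%
\section{Smooth fans with eight orbits}
%%%%%%%%%%%%

We now require smoothness and endpoint-homogeneity together. Fix a strictly increasing sequence $(q_i)_{i\in\Z}$ with $q_0=\frac32$, $\lim_{i\to-\infty}q_i=1$, and $\lim_{i\to\infty}q_i=2$. In this section
$$X=[0,1]\cup\{q_i:i\in\Z\}\cup\{2\}\sub[0,3].$$

\begin{theorem}\label{thm:eight}
The endpoint-homogeneous, $\frac18$-homogeneous, $X$-EPG smooth fans are not classifiable by countable structures.
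\end{theorem}
\begin{proof}
Fix an increasing homeomorphism $\sigma:\R\to(0,1)$, and put $\e_c=2^{-c-1}$. Split $\N$ into two infinite sets, and index them bijectively as \emph{marker letters} $\mu(i,n)$, with $i\in\Z$ and $n\in\N$, and \emph{code letters} $\nu(k,j)$, with $k\ge2$ and $j\in\Z$.

Given a sequence $a=(a_k)_{k\ge2}$ in $[1,2]$, define $g_c\in\mathcal G$ by linear interpolation from the following values. If $c=\mu(i,n)$, then $g_c(2)=\e_c$ and $g_c(3)=q_i$. If $c=\nu(k,j)$, put $b_c=\sigma(j/k)$ and $b^+_c=\sigma(j/k+a_k)$, and use the table
$$\begin{array}{c|ccccc}
y&q_0&q_1&q_k&q_{k+1}&3\\ \hline
g_c(y)&\e_cb_c&(1-\e_c)b_c&b_c&b^+_c-\e_c(b^+_c-b_c)&b^+_c
\end{array}$$
This is a system $\mathbf g$. Let $F_a=F(\mathbf g)$, an endpoint-homogeneous smooth fan. It has countably many blades, each depending continuously on $a$, so $a\mapsto F_a$ is Borel. We use three properties of the construction.
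\begin{enumerate}
\item[(a)] Every letter satisfies $g_c(1)\le\e_c$ and $g_c(2)<1$. Code letters satisfy $g_c(3)<1$.
\item[(b)] If $c=\nu(k,j)$, then $g_c$ is within $\e_c$ of $0$ on $[0,q_0]$, of $b_c$ on $[q_1,q_k]$, and of $b^+_c$ on $[q_{k+1},3]$. These three intervals cover $X\cup\{3\}$.
\item[(c)] Suppose reals $r_c,r'_c$ are given for $c=\nu(k,j)$, with $r_c-j/k$ bounded and $|r_c-r'_c|\le\eta_k$, where $\eta_k\to0$. Then $\sigma(r_c)-\sigma(r'_c)\to0$ as $c\to\infty$.
\end{enumerate}
The first two are immediate. For (c), uniform continuity of $\sigma$ takes care of large $k$. For fixed $k$, both arguments tend to $\pm\infty$ as $j\to\pm\infty$.

\medskip
\noindent\textbf{Claim 1:} $F_a$ is $X$-EPG and $\frac18$-homogeneous.

\medskip
\noindent\emph{Proof of Claim:}
The blade over $\mu(i,n)$ has height $q_i$. By (a), all other blades except the root have height less than $1$. The heights $b^+_c$ cluster at every point of $[0,1]$. So endpoints accumulate on the root exactly at the heights in $X$. By Lemma~\ref{lem:system}(1), the parametrizations $y\mapsto(s,g_s(y))$ witness that $F_a$ is $X$-EPG.

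In these parametrizations, a homeomorphism of $F_a$ acts on each blade by an increasing homeomorphism of $[0,3]$ preserving $X$. It must preserve each of the eight sets
$$\{0\},\quad(0,1),\quad\{1\},\quad\{q_i:i\in\Z\},\quad\textstyle\bigcup_i(q_i,q_{i+1}),\quad\{2\},\quad(2,3),\quad\{3\}.$$
So there are at least eight orbits.

Consider the increasing homeomorphisms $\theta$ of $[0,3]$ for which there are $\tau\in\R$ and $m\in\Z$ with $\theta(\sigma(r))=\sigma(r+\tau)$ for all $r$, and $\theta(q_i)=q_{i+m}$ for all $i$. They act transitively on each of the eight sets. It therefore suffices to extend each such $\theta$ from the root to $F_a$. Define a permutation of the letters by
$$\pi(\mu(i,n))=\mu(i+m,n),\qquad\pi(\nu(k,j))=\nu(k,j+\lfloor k\tau\rfloor).$$
Then $\theta\circ g_c-g_{\pi(c)}\to0$ uniformly on $X\cup\{3\}$. For marker letters, the two functions agree at $3$ and tend to $0$ on $[0,2]$. For code letters, this follows from (b), (c), and the uniform continuity of $\theta$. Since the height of every blade lies in $X\cup\{3\}$, Lemma~\ref{lem:extend} provides the extension.
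\hfill$\dashv$

\medskip
\noindent\textbf{Claim 2:} If $a_k-a'_k\to0$, then $F_a$ and $F_{a'}$ are homeomorphic.

\medskip
\noindent\emph{Proof of Claim:}
Let $\mathbf g'$ be the system for $a'$. By (c), $\|g_c-g'_c\|_\infty\to0$. For each letter $c$ and each $w\in T$,
\begin{equation}\label{eq:perturb}
\|g_{cw}-g'_{cw}\|_\infty\le\|g_c-g'_c\|_\infty+\e_c.
\end{equation}
Indeed, if $w$ contains no code letter, then $g_w=g'_w$. Otherwise $g_w$ and $g'_w$ take values below $1$, so $g_{cw}$ and $g'_{cw}$ take values in $[0,\e_c]$, by (a).

Define a bijection of the combs by $H(s,g_s(y))=(s,g'_s(y))$. It is continuous on each blade. Consider a sequence of points from other blades converging to $(s,g_s(y))$, where $y>0$. Its terms eventually have the form
$$\big(sc_nw_n,\ g_sg_{c_nw_n}(y_n)\big)\qquad\text{with }c_n\to\infty.$$
Since $g_s$ is an embedding, $g_{c_nw_n}(y_n)\to y$. By \eqref{eq:perturb}, $g'_{c_nw_n}(y_n)\to y$ as well, so the images converge to $(s,g'_s(y))$. Thus $H$ is continuous, and by symmetry so is $H^{-1}$. Hence $H$ extends to a homeomorphism of the one-point compactifications.
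\hfill$\dashv$

\medskip
From now on, we require $(a_{2k})_{k\ge1}$ to be one fixed dense sequence in $[1,2]$.

\medskip
\noindent\textbf{Claim 3:} If $F_a$ and $F_{a'}$ are homeomorphic, then $a_k-a'_k\to0$.

\medskip
\noindent\emph{Proof of Claim:}
By endpoint-homogeneity, there is a homeomorphism $H:F_a\to F_{a'}$ taking root to root, say $H(\ew,y)=(\ew,\theta(y))$. Then $\theta[X]=X$, so $\theta$ preserves $(0,1)$. Call the points $(s,g_s(q_i))$, $i\in\Z$, the \emph{marks} of the blade $B$ over $s$. They are the isolated points of $B\cap\overline{E(F_a)\setminus B}$, so $H$ takes the marks of each blade onto those of its image.

Let $H$ take the blade over $\nu(k,0)$ to the blade over $w_k$. As $k\to\infty$, the points $(\nu(k,0),\sigma(0))$ converge to $(\ew,\sigma(0))$. Hence $w_k\to\ew$. Since $w_k\ne\ew$, its first letter $c_k$ tends to infinity. By uniform continuity of $H$, a point of height $y$ over $\nu(k,0)$ is sent to a point of height $\theta(y)+o(1)$, uniformly in $y$.

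Put $\beta=\theta\sigma(0)$ and $\beta_k=\theta\sigma(a_k)$, so that
\begin{equation}\label{eq:apart}
0<\beta<\theta\sigma(1)\le\beta_k\le\theta\sigma(2)<1.
\end{equation}
By (b), the blade over $w_k$ has its endpoint at height $\beta_k+o(1)$. It has $k$ marks at height $\beta+o(1)$, and all its other marks are at height $o(1)$ or $\beta_k+o(1)$.

If $w_k$ is a marker letter, or has length at least two, then all its marks have height at most $\e_{c_k}$, by the definition of marker letters and by (a). So for large $k$, the word $w_k$ is a single code letter $\nu(k',j')$. Comparing endpoints gives
$$\sigma(j'/k'+a'_{k'})=\beta_k+o(1).$$
Applying (b) to $\mathbf g'$, this blade has $k'$ marks at height $\sigma(j'/k')+o(1)$, and all its other marks are at height $o(1)$ or $\beta_k+o(1)$. In view of \eqref{eq:apart}, the two descriptions force $\sigma(j'/k')=\beta+o(1)$, and $k'=k$ for large $k$. Applying $\sigma^{-1}$, which is uniformly continuous on compact subsets of $(0,1)$, we obtain
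$$a'_k=\chi(a_k)+o(1),\qquad\text{where }\chi(r)=\sigma^{-1}\theta\sigma(r)-\sigma^{-1}\theta\sigma(0).$$
The function $\chi$ is continuous, and the numbers $a_{2k}=a'_{2k}$ cluster at every point of $[1,2]$. So $\chi$ is the identity on $[1,2]$, and $a'_k-a_k\to0$.
\hfill$\dashv$

\medskip
The odd-indexed terms of $a$ are arbitrary. Claims 2 and 3 therefore give a Borel reduction from the relation in Theorem~\ref{thm:known}(4) to homeomorphism of the fans $F_a$. With Claim 1, this proves the theorem.
\end{proof}

%%%%%%%%%%%%
\section{Open problems}
%%%%%%%%%%%%

The fans of Section 4 store information in pairs of blades, in a way that smoothness rules out. Those of Section 6 store it in the differences between individual blades, which endpoint-homogeneity rules out. So neither construction answers the following question.

\begin{problem}
Is the class of endpoint-homogeneous smooth fans complete?
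\end{problem}

By \cite{AHJ} and Theorem~\ref{thm:eight}, the number in the next question is $5$, $6$, $7$, or $8$.

\begin{problem}
What is the least $n$ such that the $\frac1n$-homogeneous smooth fans are not classifiable by countable structures?
\end{problem}

Finally, one may ask whether Theorem~\ref{thm:EH} holds with a bound on the number of orbits of all points.

\begin{problem}
Is there an $n$ such that the class of $\frac1n$-homogeneous fans is complete?
\end{problem}

\end{document}
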